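# A short proof of Hiep's inequality for log canonical thresholds and Monge–Ampère masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiep bounded the log canonical threshold of a plurisubharmonic function from below in terms of its threshold on hyperplanes and its residual Monge–Ampère mass. We give a short proof, valid in the whole Cegrell class. A count of monomials produces one holomorphic function, and the Ohsawa–Takegoshi theorem and Hölder's inequality, applied to that function, give the bound. The same argument yields a stronger inequality involving linear sections of all dimensions.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a bounded hyperconvex domain containing $0$. Let $\mathcal E(\Omega)$ be Cegrell's class [Ce] of negative plurisubharmonic (psh) functions $\varphi$ for which $(dd^c\varphi)^n$ is a well-defined Radon measure. We normalize $(dd^c\log|z|)^n=\delta_0$. Write $e_1(\varphi)$ for the Lelong number of $\varphi$ at $0$, and put

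$$e_n(\varphi)=(dd^c\varphi)^n(\{0\}),\qquad c(\varphi)=\sup\{t\ge0:\ e^{-2t\varphi}\text{ is integrable near }0\},$$

$$c_k(\varphi)=\sup\{c(\varphi|_L):\ L\subset\mathbb C^n\text{ a linear subspace of dimension }k\}.$$

By convention $c(\varphi|_L)=0$ if $\varphi|_L\equiv-\infty$ near $0$.

**Theorem 1** (Hiep [H1, Theorem 1.2]). *Let $\varphi\in\mathcal E(\Omega)$. If $e_1(\varphi)=0$, then $c(\varphi)=+\infty$. Otherwise*

$$c(\varphi)\ \ge\ c_{n-1}(\varphi)+\frac{(n-1)^{n-1}}{c_{n-1}(\varphi)^{n-1}\,e_n(\varphi)}.$$

### Previous work

Theorem 1 refines the inequality $c\ge n/e_n^{1/n}$. For ideals, that inequality is due to Corti in dimension two and to de Fernex, Ein and Mustață [dFEM2] in general. It was extended to psh functions in [D2] and [ACKHZ]. Demailly and Hiep [DH] gave a different refinement, in terms of the intermediate Lelong numbers.

The only earlier proof of Theorem 1 that I know is Hiep's. Besides Demailly approximation and comparison of masses, it uses:

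* the de Fernex–Ein–Mustață inequality and an inequality between Lelong numbers from [DH], to prove a monotonicity lemma;
* a reduction to Green-type functions;
* the theorem on the energies of slices and the sharp volume–capacity estimate, both from [ACKHZ];
* the effective semicontinuity theorem of Demailly and Kollár [DK];
* explicit estimates of exponential integrals on slices, and an integrability criterion obtained by $L^2$ extension from a moving slice.

### What is new

The proof in Section 3 uses none of the items on this list. It needs only the standard facts in Section 2, none of which compares a threshold with the mass $e_n$. In particular, the inequality $c\ge n/e_n^{1/n}$ is obtained along the way, not quoted.

The monomial count in Lemma 3 adapts the supporting-hyperplane argument of [dFEM2]. It is applied to all powers of an ideal at once, as in Okounkov's construction [Ok]. The two-parameter quantity $n^np^{n-1}q$ used below also appears in the closely related Theorem 2.1 of [dFEM1]. Those papers use flat degenerations and formulas for the thresholds of monomial ideals. The new step here, Proposition 4, works with a single function and needs neither tool. Its conclusion is linear in the thresholds, so it passes directly through approximation.

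The method also gives the following inequality, of which I have not found a proof in the literature. It is proved in Section 4 and is not used for Theorem 1.

**Theorem 2.** *Let $\varphi\in\mathcal E(\Omega)$ with $e_1(\varphi)>0$. Put $c_0(\varphi)=0$ and $d_k=c_k(\varphi)-c_{k-1}(\varphi)$. Then every $d_k$ is positive, and*

$$e_n(\varphi)\,d_1d_2\cdots d_n\ \ge\ 1 .$$

This strengthens Theorem 1, because $d_1\cdots d_{n-1}\le\big(c_{n-1}(\varphi)/(n-1)\big)^{n-1}$.

## 2. Standard facts

Let $\mathcal O$ be the ring of holomorphic germs at $0\in\mathbb C^n$. For an ideal $\mathfrak a=(g_1,\dots,g_r)$, put $|\mathfrak a|=(\sum|g_i|^2)^{1/2}$.

For a psh germ $u$, put $\lambda(u)=1/c(u)$. The definition and Hölder's inequality give

$$\lambda(tu)=t\lambda(u)\ \ (t\ge0),\qquad \lambda(u+v)\le\lambda(u)+\lambda(v),\qquad u\le v+O(1)\ \Rightarrow\ \lambda(v)\le\lambda(u). \tag{1}$$

Also $\lambda(\log|z|)=1/n$. We quote five results.

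**(A) Ohsawa–Takegoshi** ([OT]; this is [DK, Theorem 2.1] applied to the constant function $1$). Let $u$ be psh near $0$, and let $L$ be a linear subspace of codimension $r\ge 1$. If $e^{-2u}|_L$ is integrable near $0$ in $L$, then $e^{-2u}\operatorname{dist}(\cdot,L)^{-2\beta}$ is integrable near $0$ for every $0\le\beta<r$.

In particular, $c(u|_L)\le c(u)$. Moreover, for $H=\{z_n=0\}$ and $a\ge0$,

$$\lambda(u+a\log|z_n|)\le\max\{a,\ \lambda(u|_H)\}. \tag{2}$$

Indeed, for any $s$ larger than the right side, apply (A) to $u/s$ with $\beta=a/s$.

**(B) Demailly approximation** ([D1], [DK, Theorem 4.2]). If $\varphi$ is psh near $0$, there are ideals $\mathfrak a_\ell\subset\mathcal O$, $\ell\ge1$, such that the functions $\psi_\ell=\frac1\ell\log|\mathfrak a_\ell|$ satisfy $\varphi\le\psi_\ell+O(1)$ near $0$ and $\lambda(\psi_\ell)\to\lambda(\varphi)$.

**(C) Comparison of point masses** ([ACCH, Lemma 4.1]). Let $\varphi\in\mathcal E(\Omega)$, and let $\psi$ be psh near $a\in\Omega$ with $\varphi\le\psi+O(1)$ there. Then
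$$(dd^c\psi)^n(\{a\})\le(dd^c\varphi)^n(\{a\}).$$
(The cited lemma is applied on a small ball after subtracting constants. Membership in $\mathcal E$ is a local property [Bł].)

**(D) Mass equals multiplicity** ([D2, Lemma 2.1]). If the ideal $\mathfrak a\subset\mathcal O$ has zero set $\{0\}$, then

$$e_n(\log|\mathfrak a|)=e(\mathfrak a):=\lim_{m\to\infty}\frac{n!}{m^n}\dim\mathcal O/\mathfrak a^m .$$

**(E) Skoda's inequalities** (see [DK, 1.4(8)]). For every psh germ, $e_1(\varphi)/n\le\lambda(\varphi)\le e_1(\varphi)$.

The case $e_1(\varphi)=0$ of Theorem 1 follows from (E). **From now on, $\varphi\in\mathcal E(\Omega)$ and $e_1(\varphi)>0$.** Then $0<c(\varphi)<\infty$ by (E), and $c_k(\varphi)\le c(\varphi)$ by (A). Since $\varphi\le e_1(\varphi)\log|z|+O(1)$, (C) gives $e_n(\varphi)>0$.

## 3. Proof of Theorem 1

Order the exponents $\alpha\in\mathbb N^n$ lexicographically, comparing $\alpha_n$ first, then $\alpha_{n-1}$, and so on. For $0\ne f\in\mathcal O$, let $\operatorname{in}(f)$ be the least exponent occurring in the Taylor series of $f$. Then $\operatorname{in}(fg)=\operatorname{in}(f)+\operatorname{in}(g)$.

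If $\operatorname{in}(f)=\alpha$, then $f=z_n^{\alpha_n}g$ with $g\in\mathcal O$ and $\operatorname{in}(g|_{z_n=0})=(\alpha_1,\dots,\alpha_{n-1})$. So (2) and induction on the number of variables, the case of one variable being clear, give

$$\lambda(\log|f|)\le\max_j\alpha_j. \tag{3}$$

In what follows, $x<y$ for vectors means $x_j<y_j$ for every $j$.

**Lemma 3.** *Let $\mathfrak a\subset\mathcal O$ have zero set $\{0\}$, and let $w\in\mathbb R_{>0}^n$ satisfy $n^nw_1\cdots w_n>e(\mathfrak a)$. Then there are $m\ge1$ and $0\neq f\in\mathfrak a^m$ with $\operatorname{in}(f)<mw$.*

*Proof.* Consider the nonempty open set

$$\Gamma=\{x\in\mathbb R^n:\ \operatorname{in}(f)<mx\ \text{ for some }m\ge1\text{ and }0\ne f\in\mathfrak a^m\}.$$

If $f\in\mathfrak a^m$ and $g\in\mathfrak a^{r}$ show that $x,y\in\Gamma$, then $f^{r}g^m\in\mathfrak a^{2mr}$ shows that $(x+y)/2\in\Gamma$. Being open and midpoint convex, $\Gamma$ is convex.

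Suppose $w\notin\Gamma$. Then there is $b\in\mathbb R^n\setminus\{0\}$ with $b\cdot x\ge b\cdot w$ for all $x\in\overline\Gamma$. Since $\Gamma+\mathbb R^n_{\ge0}\subset\Gamma$, all $b_j$ are nonnegative, and we may normalize $b\cdot w=1$. Thus

$$b\cdot\operatorname{in}(f)\ge m\qquad\text{for all }m\ge 1\text{ and }0\ne f\in\mathfrak a^m .$$

As $\mathfrak a$ contains a power of each $z_j$, all $b_j$ are positive.

It follows that the monomials $z^\alpha$ with $b\cdot\alpha<m$ are linearly independent modulo $\mathfrak a^m$. The corresponding unit cubes $\alpha+[0,1)^n$ cover the simplex $\{x\in\mathbb R^n_{\ge0}:b\cdot x<m\}$. Hence $\dim\mathcal O/\mathfrak a^m\ge m^n/(n!\,b_1\cdots b_n)$.

Since $\sum b_jw_j=1$, the arithmetic–geometric mean inequality gives $\prod b_jw_j\le n^{-n}$. Therefore

$$e(\mathfrak a)\ge\frac1{b_1\cdots b_n}\ge n^nw_1\cdots w_n,$$

a contradiction. ∎

**Proposition 4.** *Let $0<p\le q$ satisfy $n^np^{n-1}q\ge e_n(\varphi)$. Then, for every hyperplane $H$ through $0$,*

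$$q\,c(\varphi)\ \ge\ 1+(q-p)\,c(\varphi|_H).$$

*Proof.* By continuity in $q$, we may assume $n^np^{n-1}q>e_n(\varphi)$. Choose unitary coordinates in which $H=\{z_n=0\}$.

*Step 1: pass to an ideal.* Let $\psi=\psi_\ell=\frac1\ell\log|\mathfrak a|$ be as in (B), with $\ell$ so large that $\lambda(\psi)>0$. Then $\mathfrak a$ vanishes at $0$.

At every zero $a$ of $\mathfrak a$ close to $0$, we have $\varphi\le\frac1\ell\log|z-a|+O(1)$. By (C), $(dd^c\varphi)^n(\{a\})\ge\ell^{-n}$. Since $(dd^c\varphi)^n$ is locally finite, $0$ is an isolated zero of $\mathfrak a$. By (D) and (C),

$$e(\mathfrak a)=\ell^ne_n(\psi)\le\ell^ne_n(\varphi)<n^n(\ell p)^{n-1}(\ell q).$$

*Step 2: use one function.* Apply Lemma 3 with $w=\ell\,(p,\dots,p,q)$, and put $N=\ell m$. We get $f\neq0$ with

$$\tfrac1N\log|f|\le\psi+O(1),\qquad \alpha:=\operatorname{in}(f)<N(p,\dots,p,q).$$

Write $f=z_n^{\alpha_n}g$. Let $\gamma=c(\psi|_H)\in(0,\infty)$, and consider the psh function

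$$u=\tfrac1N\log|g|+(q-p)\gamma\,\psi .$$

By (1), and by (3) applied to $g|_H$, we have $\lambda(u|_H)\le p+(q-p)=q$. Also $\alpha_n/N\le q$. So (2) gives

$$\lambda\big(u+\tfrac{\alpha_n}N\log|z_n|\big)\le q .$$

On the other hand,

$$u+\tfrac{\alpha_n}N\log|z_n|=\tfrac1N\log|f|+(q-p)\gamma\,\psi\le\big(1+(q-p)\gamma\big)\psi+O(1).$$

By (1), $\big(1+(q-p)\gamma\big)\lambda(\psi)\le q$. Since $\gamma\ge c(\varphi|_H)$, this yields

$$q\,c(\psi_\ell)\ge1+(q-p)\,c(\varphi|_H).$$

Let $\ell\to\infty$. ∎

It remains to choose $p$ and $q$. To check that our choice satisfies $p\le q$, we need one known bound (see [GZ] and [H1, Remark 1.3]). It follows by averaging.

**Lemma 5.** $c_{n-1}(\varphi)\ge\frac{n-1}n\,c(\varphi)$.

*Proof.* Let $dL$ be the unitarily invariant probability measure on the set of $k$-dimensional subspaces of $\mathbb C^n$. Polar coordinates and unitary invariance give, for Borel functions $F\ge0$,

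$$\int\Big(\int_LF\,dV_L\Big)\,dL=C_{n,k}\int_{\mathbb C^n}F(z)\,|z|^{-2(n-k)}\,dV. \tag{4}$$

Let $0<t<\frac{n-1}nc(\varphi)$. By (1), $\lambda(t\varphi+\log|z|)\le t/c(\varphi)+1/n<1$. So $e^{-2t\varphi}|z|^{-2}$ is integrable on a ball $B$ centered at $0$. Formula (4), with $k=n-1$ and $F=\mathbf 1_Be^{-2t\varphi}$, shows that $c(\varphi|_H)\ge t$ for almost every hyperplane $H$. ∎

**Proof of Theorem 1.** Write $c=c(\varphi)$, $c'=c_{n-1}(\varphi)$ and $e=e_n(\varphi)$. Taking the supremum over $H$ in Proposition 4 gives

$$q(c-c')\ge1-pc'\qquad\text{whenever }0<p\le q\text{ and }n^np^{n-1}q=e. \tag{5}$$

The choice $p=q=e^{1/n}/n$ gives $c\ge n/e^{1/n}$. By Lemma 5, $(c')^ne\ge(n-1)^n$. Now take

$$p=\frac{n-1}{n\,c'},\qquad q=\frac{(c')^{n-1}e}{n\,(n-1)^{n-1}} .$$

Then $n^np^{n-1}q=e$ and $q/p=(c')^ne/(n-1)^n\ge1$. Since $1-pc'=1/n$, (5) gives

$$c-c'\ \ge\ \frac1{nq}=\frac{(n-1)^{n-1}}{(c')^{n-1}e}.\qquad∎$$

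## 4. Proof of Theorem 2

We run the same argument along a complete flag. Write $c_k=c_k(\varphi)$.

**Proposition 6.** *Let $L_1\subset\dots\subset L_n=\mathbb C^n$ be linear subspaces with $\dim L_k=k$. If $0<p_1\le\dots\le p_n$ and $n^np_1\cdots p_n\ge e_n(\varphi)$, then*

$$p_n\,c(\varphi)\ge1+\sum_{k=1}^{n-1}(p_{k+1}-p_k)\,c(\varphi|_{L_k}).$$

*Proof.* We may assume that $n^np_1\cdots p_n>e_n(\varphi)$ and that $L_k=\{z_{k+1}=\dots=z_n=0\}$. Let $\psi=\psi_\ell$ with $\ell$ large. As in Proposition 4, Lemma 3 gives $f\ne0$ and $N\ge1$ with

$$\tfrac1N\log|f|\le\psi+O(1),\qquad\alpha:=\operatorname{in}(f)<N(p_1,\dots,p_n).$$

Define nonzero holomorphic germs $f_k$ on $L_k$ by $f_n=f$ and $f_{k-1}=(f_k/z_k^{\alpha_k})|_{L_{k-1}}$. Put

$$\gamma_k=c(\psi|_{L_k}),\qquad s_k=\sum_{j=1}^{k-1}(p_{j+1}-p_j)\gamma_j,\qquad u_k=\tfrac1N\log|f_k|+s_k\,\psi|_{L_k}.$$

We show by induction that $\lambda(u_k)\le p_k$. First, $\lambda(u_1)=\alpha_1/N\le p_1$. For $k\ge2$, the function $u_k$ is the sum of $\frac{\alpha_k}N\log|z_k|$ and a psh function whose restriction to $L_{k-1}$ is

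$$u_{k-1}+(p_k-p_{k-1})\gamma_{k-1}\,\psi|_{L_{k-1}} .$$

By (1) and the induction hypothesis, this restriction has $\lambda\le p_{k-1}+(p_k-p_{k-1})=p_k$. Since $\alpha_k/N\le p_k$, (2) gives $\lambda(u_k)\le p_k$.

Finally, $u_n\le(1+s_n)\psi+O(1)$, so $p_n\,c(\psi)\ge1+s_n$. Use $\gamma_k\ge c(\varphi|_{L_k})$ and let $\ell\to\infty$. ∎

The next lemma is due to Guan and Zhou [GZ]; see also [H2] for thresholds with radial weights. We include a proof.

**Lemma 7.** *For $1\le k\le n-1$, we have $c(\varphi|_L)=c_k$ for almost every $k$-dimensional subspace $L$, and $2c_k\ge c_{k-1}+c_{k+1}$.*

*Proof.* By (1), the function $\Lambda(t,s)=\lambda(t\varphi+s\log|z|)$ is convex on $\mathbb R^2_{\ge0}$. We claim that

$$\Lambda(c_k,n-k)\le1\qquad(0\le k\le n). \tag{6}$$

This is clear if $k=n$ or $c_k=0$. Otherwise, let $0<\theta<1$ and choose a $k$-dimensional $L$ with $c(\varphi|_L)>\theta c_k$. By (A) and the bound $\operatorname{dist}(z,L)\le|z|$, the function $e^{-2\theta c_k\varphi}|z|^{-2\theta(n-k)}$ is integrable near $0$. Letting $\theta\to1$ proves (6).

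Conversely, suppose that $1\le k\le n-1$ and $\Lambda(t,n-k)\le1$. Since $\Lambda(0,n-k)=(n-k)/n<1$, convexity gives $\Lambda(t',n-k)<1$ for $0<t'<t$. Apply (4) along a sequence $t'\uparrow t$. It follows that $c(\varphi|_L)\ge t$ for almost every $k$-dimensional $L$.

By (6) and convexity, this applies to $t=c_k$ and to $t=(c_{k-1}+c_{k+1})/2$. These two choices give the two assertions. ∎

**Proof of Theorem 2.** By Lemma 7, $d_1\ge\dots\ge d_n$, and almost every unitary image of a fixed flag satisfies $c(\varphi|_{L_k})=c_k$ for all $k$. Applying Proposition 6 to such a flag and summing by parts gives

$$\sum_{k=1}^np_kd_k\ge1\qquad\text{whenever }0<p_1\le\dots\le p_n\text{ and }n^np_1\cdots p_n\ge e_n(\varphi). \tag{7}$$

If $d_n\le0$, then (7) fails for $p_1=\dots=p_{n-1}$ small and $p_n$ large. So all $d_k$ are positive.

Put $\rho=(e_n(\varphi)\,d_1\cdots d_n)^{1/n}$ and $p_k=\rho/(nd_k)$. These numbers satisfy the conditions in (7), which then reads $\rho\ge1$. ∎

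**Example.** Let $\varphi=\max_ja_j\log|z_j|$ with $0<a_1\le\dots\le a_n$, so that $e_n(\varphi)=a_1\cdots a_n$. On almost every $k$-dimensional subspace $L$, the functions $z_1,\dots,z_k$ are coordinates and $\varphi|_L=\max_{j\le k}a_j\log|z_j|+O(1)$. Hence $c_k=\sum_{j\le k}1/a_j$ and $d_k=1/a_k$. Theorem 2 is an equality for all these functions, while Theorem 1 is an equality exactly when $a_1=\dots=a_{n-1}$.
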